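\documentclass[11pt]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{fact}{Fact}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PMC}{\textsc{pmc}}
\newcommand{\NAE}{\textsc{positive nae 3-sat}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\B}{\mathsf{B}}
\begin{document}

\title{The Perfect Matching Cut Problem Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\textsc{perfect matching cut} (\PMC) asks for a red--blue coloring of a graph
that gives every vertex exactly one neighbor of the other color. Le and Telle
proved that \PMC\ is $\NP$-complete on bipartite graphs of maximum degree~3 and
arbitrarily large girth. We give a short, self-contained proof of this theorem.
It rests on one observation: the answer does not change when a vertex is replaced
by a path on five vertices and its edges are shared arbitrarily between the two
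ends. This operation lowers the degree and raises the girth at the same time, so
no gadget has to be designed for either restriction. We also give a short proof of
their $O^*(1.2721^n)$ time bound, using one reduction rule and two branching rules
in place of eight and seven.
\end{abstract}

\section{Introduction}

Let the vertices of a graph be partitioned into two non-empty sets $X$ and $Y$.
If the edges between $X$ and $Y$ form a perfect matching, they are called a
\emph{perfect matching cut}. Deciding whether a graph has such a cut is the problem
\textsc{perfect matching cut} (\PMC), which Heggernes and Telle~\cite{HT} showed to
be $\NP$-complete. The main theorem of Le and Telle~\cite{LT} is that the problem
stays $\NP$-complete on bipartite graphs of maximum degree~3 and girth at
least~$g$, for every fixed~$g$.

This paper contains the following.
\begin{itemize}
\item A simpler proof of that theorem (Theorem~\ref{thm:hard}). We show that
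replacing \emph{every vertex by a long path} turns any instance of \PMC\ into an
equivalent one of maximum degree at most~3 and large girth, and that this preserves
bipartiteness. Hardness is then needed only for unrestricted bipartite graphs, where
it takes a few lines. The only outside result used is the $\NP$-completeness of
\NAE.
\item A simpler proof of the other general result of~\cite{LT}, that \PMC\ can be
solved in $O^*(1.2721^n)$ time on $n$-vertex graphs (Theorem~\ref{thm:exact}).
This part is independent of the first.
\end{itemize}

\emph{Related work.}
Le and Telle give two reductions. The first, for unrestricted bipartite graphs,
uses a cube for each clause and an edge for each variable. The graph in our
Lemma~\ref{lem:cube} is theirs, and we include a full proof of the lemma. To obtain
the main theorem they build a second pair of gadgets: a subdivided cube on at least
56 vertices, and a long cycle. They then describe the perfect matching cuts of both
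gadgets, exclude the connecting edges from all perfect matchings, and estimate the
lengths of three kinds of cycles. Our Lemma~\ref{lem:stretch} replaces this second
reduction and its analysis.

Feghali, Lucke, Paulusma and Ries~\cite{FLPR} pointed out a fact implicit
in~\cite{LT}: subdividing an edge four times does not change the answer. This is a
special case of Lemma~\ref{lem:stretch}. Subdivision cannot lower degrees, so a
proof based on it still needs a hardness construction for bipartite graphs of
maximum degree~3. Bonnet, Chakraborty and Duron~\cite{BCD} give a much more involved
one, which even yields 3-connected cubic bipartite planar graphs. The recent
reduction for cubic graphs in~\cite{BBKM} relies on triangles. Finally, splitting a
vertex into a path on \emph{three} vertices is a standard operation that preserves
perfect matchings; see, e.g.,~\cite[Section~4.2]{AGGT}. Our operation amounts to
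doing this twice. The point is that the two ends of the path then lie on the same
side of the cut.

Our algorithm grows a partial coloring, as do those of~\cite{KL,KKL,LT}. We claim
simplicity for it, not a speed record. Misra and More~\cite{MM} gave a faster
algorithm, and Chen, Jiang and Zhu~\cite{CJZ} derive a subexponential one from a
recently announced algorithm for counting satisfying assignments.

\medskip
\emph{Notation and terminology.}
Graphs are finite and simple. We write $N(v)$ for the set of neighbors of~$v$, and
put $N[v]=N(v)\cup\{v\}$ and $N_F(v)=N(v)\cap F$ for a vertex set~$F$. The
\emph{girth} is the least length of a cycle. The notation $O^*$ hides polynomial
factors.

As in~\cite{FLPR}, we view a cut as a \emph{coloring} of the vertices with red
($\R$) and blue ($\B$). A vertex is \emph{satisfied} if it has exactly one neighbor
of the other color, called its \emph{mate}. A coloring is \emph{perfect} if every
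vertex is satisfied. Thus a non-empty graph has a perfect matching cut if and only
if it has a perfect coloring.

\section{Hardness result}\label{sec:hard}

An instance $\Phi$ of \NAE\ is a list of $m$ clauses, each consisting of three
distinct variables. A \emph{nae assignment} colors the variables red and blue so
that no clause is monochromatic. It is $\NP$-complete to decide whether one
exists~\cite{Schaefer,DD}. We assume that each variable occurs in some clause.

We begin with the bipartite graph $H$ of~\cite{LT}. For each variable $x$ take a
vertex~$x$ and a leaf $x'$ adjacent to it. For each clause take a copy of the cube
on $\{0,1\}^3$, in which two vertices are adjacent if they differ in one
coordinate. Join the unit vector $e_i$ of this cube to the $i$-th variable of the
clause, for $i=1,2,3$. The graph $H$ is bipartite: one side consists of the variable
vertices and the cube vertices with an even number of ones.

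\begin{lemma}\label{lem:cube}
$\Phi$ has a nae assignment if and only if $H$ has a perfect coloring.
\end{lemma}
\begin{proof}
In a perfect coloring, the mate of $x$ is its leaf $x'$, so all other neighbors of
$x$ have the color of~$x$. Hence the vertices $e_1,e_2,e_3$ of a cube carry the
colors of the three variables of its clause. They are the only neighbors of the
satisfied vertex $(0,0,0)$, so their colors are not all equal.

Conversely, take a nae assignment and color each $x'$ opposite to~$x$. In each
clause some variable, say the $i$-th, differs in color from the other two. Give its
color to the vertices of the cube whose $i$-th coordinate is~$1$, and the other
color to the rest of the cube. All edges between cubes and variables are now
monochromatic. So the mate of $x$ is $x'$, and the mate of a cube vertex is obtained
by changing its $i$-th coordinate.\qed
\end{proof}

To \emph{stretch} a vertex $v$, replace it by a path $v_0v_1v_2v_3v_4$ and attach
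each former edge of $v$ to either $v_0$ or $v_4$, in any way; see
Fig.~\ref{fig:stretch}. Stretching keeps a bipartite graph bipartite: put
$v_0,v_2,v_4$ on the side of $v$, and $v_1,v_3$ on the other side.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,
  rv/.style={draw,circle,inner sep=2pt,fill=black},
  bv/.style={draw,circle,inner sep=2pt,fill=white}]
\node[rv,label=below:$v$] (v) at (0,0) {};
\node[bv] (a1) at (-1,.6) {};
\node[rv] (a2) at (-1,-.6) {};
\node[rv] (a3) at (1,.6) {};
\node[rv] (a4) at (1,-.6) {};
\draw[line width=1.8pt] (v)--(a1);
\draw (v)--(a2) (v)--(a3) (v)--(a4);
\draw[->] (2,0)--(3,0);
\node[rv,label=below:$v_0$] (v0) at (5,0) {};
\node[rv,label=below:$v_1$] (v1) at (6.2,0) {};
\node[bv,label=below:$v_2$] (v2) at (7.4,0) {};
\node[bv,label=below:$v_3$] (v3) at (8.6,0) {};
\node[rv,label=below:$v_4$] (v4) at (9.8,0) {};
\node[bv] (b1) at (4,.6) {};
\node[rv] (b2) at (4,-.6) {};
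\node[rv] (b3) at (10.8,.6) {};
\node[rv] (b4) at (10.8,-.6) {};
\draw[line width=1.8pt] (v0)--(b1) (v1)--(v2) (v3)--(v4);
\draw (v0)--(b2) (v0)--(v1) (v2)--(v3) (v4)--(b3) (v4)--(b4);
\end{tikzpicture}
\caption{Stretching $v$. Filled vertices are red, hollow vertices are blue, and
thick edges join mates.}\label{fig:stretch}
\end{figure}

\begin{lemma}\label{lem:stretch}
Let $G'$ be obtained from a graph $G$ by stretching a vertex~$v$. Then $G'$ has a
perfect coloring if and only if $G$ has one.
\end{lemma}
\begin{proof}
A vertex of degree~2 is satisfied exactly when its two neighbors have different
colors. So in a perfect coloring of $G'$ the path $v_0v_1v_2v_3v_4$ reads
\[
\R\,\R\,\B\,\B\,\R\qquad\text{or}\qquad \R\,\B\,\B\,\R\,\R,
\]
up to exchanging the colors. In both patterns $v_0$ and $v_4$ have the same color,
and exactly one of them has its mate outside the path. Contracting the path to a
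vertex $v$ of this color gives a perfect coloring of~$G$.

Conversely, take a perfect coloring of $G$. By symmetry, $v$ is red and the edge to
its mate is attached to~$v_0$. Color the path $\R\,\R\,\B\,\B\,\R$. Its five
vertices are satisfied, and every other vertex sees the same colors as before.\qed
\end{proof}

\begin{theorem}[Le and Telle~\cite{LT}]\label{thm:hard}
For every integer $g>0$, \PMC\ is $\NP$-complete on bipartite graphs of maximum
degree~$3$ and girth at least~$g$.
\end{theorem}
\begin{proof}
A perfect coloring can be checked in polynomial time, so \PMC\ is in~$\NP$. Given
$\Phi$, build $H$ as above. Replace each vertex $v$ of $H$, of degree $d$ say, by a
path $P_v$ of length $4g(d-1)$, and attach the $d$ edges of $v$ at the positions
\[
0,\ 4g,\ 8g,\ \ldots,\ 4g(d-1)
\]
of this path, one at each position. The resulting graph $G$ is built in polynomial
time and has maximum degree~3. Every cycle of $G$ enters some $P_v$ at one of these
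positions and leaves it at another, so the girth is at least~$4g$.

The graph $G$ arises from $H$ by repeated stretching. Indeed, grow $P_v$ four edges
at a time by stretching its current last vertex, and pass on to the new last vertex
the edges of $H$ that belong further along. Hence $G$ is bipartite, and by
Lemmas~\ref{lem:cube} and~\ref{lem:stretch} it has a perfect matching cut if and
only if $\Phi$ has a nae assignment.\qed
\end{proof}

Two remarks are in order. First, the reduction has linear size for fixed~$g$, since
$|V(G)|\le 8g\,|E(H)|\le 144\,gm$. The graph in~\cite{LT} has quadratic size.

Second, the instances can be made connected. Before stretching, add to $H$ a new
vertex $z$ with a leaf, and join $z$ to one unit vector in each component of~$H$.
The graph stays bipartite. The leaf forces the edges from $z$ to $H$ to be
monochromatic, and this can always be arranged by exchanging the colors within
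components of~$H$. So the answer is unchanged.

\section{An exact exponential algorithm}\label{sec:exact}

Components can be treated separately, so let $G$ be a connected graph on $n$
vertices. The algorithm searches for a perfect coloring that extends a partial
coloring. By symmetry it starts with a single red vertex. Uncolored vertices are
\emph{free}, and $F$ denotes the set of free vertices.

A \emph{local solution} at a vertex $v$ is a coloring of $N[v]$ that agrees with the
partial coloring and satisfies~$v$. It is determined by the color of $v$ and the
mate of~$v$, so the local solutions can be listed in polynomial time. Our only
reduction rule is the arc consistency rule of constraint satisfaction.

\medskip\noindent
\textbf{Reduction Rule.}
\emph{If some vertex has no local solution, reject. If all local solutions at some
vertex give the same color to a free vertex $w$, give this color to~$w$.}

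\medskip
The rule is safe, because a perfect extension restricts to a local solution at each
vertex. We apply it exhaustively at the start and after each branching step. Unless
it rejects, the result is called \emph{reduced}. A free vertex is \emph{mixed} if it
has both a red and a blue neighbor.

\begin{fact}\label{fact:reduced}
A reduced partial coloring has the following properties.
\begin{enumerate}
\item[\textup{(a)}] If adjacent vertices $u,v$ have different colors, then neither
has a free neighbor, and they have no common neighbor.
\item[\textup{(b)}] No colored vertex has exactly one free neighbor.
\item[\textup{(c)}] A free vertex has at most one neighbor of each color. If it has
exactly one colored neighbor, then it has at least two free neighbors.
\end{enumerate}
\end{fact}
\begin{proof}
In (a), the rule gives all other neighbors of $u$ the color of $u$, and likewise
for~$v$. For (b), a colored vertex with exactly one free neighbor has at most one
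local solution, so the rule would apply. For (c), two neighbors of the same color
force a free vertex to take that color. If a free vertex has exactly one colored
neighbor, then its own color is forced when its degree is~1, and the color of its
other neighbor is forced when its degree is~2.\qed
\end{proof}

A reduced coloring with $F=\emptyset$ is perfect, and we accept. So suppose that
$F\neq\emptyset$. A branch that is rejected by the reduction rule is discarded at
once. The \emph{gain} of any other branch is the number of vertices of $F$ that are
colored once it is reduced again. Suppose such a branch gives $u\in F$ the color
opposite to that of a colored neighbor~$v$. By~(a), applied after the reduction, the
sets $N_F(v)$ and $N_F(u)$ are disjoint and become fully colored. Therefore
\begin{equation}\label{eq:gain}
\text{the gain is at least } |N_F(v)|+|N_F(u)|.
\end{equation}

\medskip\noindent
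\textbf{Branching Rule 1.}
\emph{If no vertex is mixed, choose a colored vertex $v$ with a free neighbor. For
each $u\in N_F(v)$, make a branch in which $u$ gets the color opposite to that
of~$v$.}

\medskip
Such a vertex $v$ exists since $G$ is connected. By~(a) its mate must be one of its
$d$ free neighbors, so the rule is correct. By~(b), $d\ge2$. By~(c)
and~\eqref{eq:gain}, each of the $d$ branches gains at least $d+2$.

\medskip\noindent
\textbf{Branching Rule 2.}
\emph{Otherwise choose a mixed vertex $u$, if possible one with a free neighbor. Let
$r$ and $b$ be its red and its blue neighbor, and put $R=N_F(r)$ and $B=N_F(b)$.
Make one branch with $u$ blue and one with $u$ red. Omit the first if $N_F(u)$ is
empty, $R=B$ and $|R|=2$.}

\medskip
By~(b) and the symmetry of the colors, assume $2\le|R|\le|B|$. By~\eqref{eq:gain},
the blue branch gains at least $|R|+|N_F(u)|$ and the red branch at least
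$|B|+|N_F(u)|$. Both gains are at least~3, unless $N_F(u)=\emptyset$ and
$R=\{u,u'\}$ for some~$u'$. In that case $r$ is satisfied only if $u$ and $u'$ get
different colors, so coloring $u$ forces the color of~$u'$. Thus the blue branch
colors all of $R$, and the red branch colors all of $R\cup B$.
\begin{itemize}
\item If $|R\cup B|\ge4$, the gains are at least $2$ and $4$.
\item If $|R\cup B|=3$, both gains are at least~3, because the blue branch also
colors all of~$B$. Indeed, if $u'\in B$, then $u'$ turns red and (a) applies to $u'$
and~$b$. Otherwise $|B|=2$, and (b) applies to~$b$.
\item If $|R\cup B|=2$, then $R=B$ and $u'$ is mixed as well. By the choice of~$u$
and by~(c), we have $N(u)=N(u')=\{r,b\}$. Exchanging the colors of $u$ and $u'$ maps
perfect extensions to perfect extensions, so it is correct to keep only the red
branch. It gains at least~2.
\end{itemize}
Branching Rule~1 and the symmetry used in the last item also occur in~\cite{LT},
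which takes the latter from~\cite{KKL}. The saving comes from branching on the color
of a mixed vertex, which covers all their other cases.

Let $\lambda=\bigl((1+\sqrt5)/2\bigr)^{1/2}<1.2721$. Then
$\lambda^{-2}+\lambda^{-4}=1$ and $\lambda^3>2$. Moreover,
$d\le 2^{(d+2)/3}<\lambda^{d+2}$ for all integers $d\ge2$: check $d=2,3,4$, and use
$(5/4)^3<2$ from there on. So the gains $t_1,\ldots,t_k$ of any branching step
satisfy $\sum_i\lambda^{-t_i}\le1$. By induction, the search tree below a reduced
coloring has at most $\lambda^{|F|}$ leaves. Its depth is at most~$n$, and each node
takes polynomial time. This proves the following.

\begin{theorem}[Le and Telle~\cite{LT}]\label{thm:exact}
On $n$-vertex graphs, \PMC\ can be decided in $O^*(1.2721^n)$ time.
\end{theorem}

\section{Conclusion}

For \PMC, bounding the degree by~3 and requiring large girth cost nothing: stretching
achieves both for an arbitrary input graph, with a linear increase in size, and it
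preserves bipartiteness. Theorem~\ref{thm:hard} thus comes down to coloring a cube by
one coordinate and coloring a path on five vertices.

Stretching creates many vertices of degree~2, so it does not give the theorem
of~\cite{BCD}. This suggests a question.
\begin{quote}
Is there an equally simple operation that turns a bipartite instance of \PMC\ into
an equivalent cubic bipartite one?
\end{quote}

\end{document}
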